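\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\we}{\wedge}
\newcommand{\ov}{\overline}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Pf}{\operatorname{Pf}\!}

\begin{document}

\title[A Cauchy formula without admissibility]
{Integrals of logarithmic forms on arbitrary semi-algebraic chains
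and a Cauchy formula without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanamura, Kimura and Terasoma proved a generalized Cauchy formula for
semi-algebraic chains which meet the faces of the polar divisor properly.
We prove a formula which holds for every semi-algebraic chain, and in which
the divisors obtained by blowing up faces contribute additional terms. We
also give a necessary and sufficient condition for the convergence of the
integrals, and find the optimal dimension conditions under which the
original formula holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P^n=(\PP^1_\CC)^n$, let $T^n=(\CC^*)^n$ be its open torus, and put
\[
\omega_n=\frac1{(2\pi i)^n}\frac{dz_1}{z_1}\we\cdots\we\frac{dz_n}{z_n}.
\]
The generalized Cauchy formula of Hanamura, Kimura and Terasoma
(\cite{HKT2}, Theorem 4.3) is the equality
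\begin{equation}\label{eq:HKT}
\int_{\delta\ga}\omega_n=\int_{\partial\ga}\omega_{n-1}
\end{equation}
for a semi-algebraic $(n+1)$-chain $\ga$. Here $\delta\ga$ is the topological
boundary, and $\partial\ga$ is the alternating sum of the intersections of
$\ga$ with the divisors $\{z_j=0\}$ and $\{z_j=\infty\}$. The chain has to be
\emph{$\delta$-admissible}: outside $\mathbf D^n=\bigcup_j\{z_j=1\}$, both
$\ga$ and $\delta\ga$ must meet each face of complex codimension $k$ in real
codimension at least $2k$. Under the corresponding hypothesis, Kimura
\cite{Ki} extended the formula to smooth logarithmic forms on smooth
quasi-projective varieties. This is the most general version known to us.
The purpose of the present paper is to remove the admissibility hypothesis
from both results.

We begin with an example which shows what has to be changed. For $0<a<b$ let
\[
\ga=\{(z,\,t(1-z))\mid z\in\CC-\{0,1\},\ a\le t\le b\}\subset T^2 .
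\]
The boundary $\delta\ga$ consists of two complex lines, so the left hand side
of \eqref{eq:HKT} is zero. The closure of $\ga$ meets $\{z_1=0\}$ in the
interval $[a,b]$, and meets each of the other three divisors in a point.
So the right hand side is $(2\pi i)^{-1}\log(b/a)$, and \eqref{eq:HKT} fails
although all the integrals converge. The missing term is at the corner
$(\infty,\infty)$. If this point is blown up, $\ga$ meets the exceptional curve
in the interval $\{z_2/z_1=-t\mid a\le t\le b\}$, and the residue of $\omega_2$
along that curve contributes $-(2\pi i)^{-1}\log(b/a)$.

In general one has to take into account all the divisors $E$ which are
obtained by repeated blow-ups of faces. For $P^n$ these are the toric divisors
$D_w$, indexed by the primitive vectors $w\in\ZZ^n$. In \S\ref{sec:chains} we
introduce a weak notion of properness, in terms of the real oriented blow-up.
Every chain becomes proper in this sense after finitely many blow-ups of faces,
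without being moved. In \S\ref{sec:face} we attach to an arbitrary chain
$\ga$ a chain $\beta_E\ga$ in the normal circle bundle of $E$. On the torus,
its slices are $(n-1)$-chains $\partial_w\ga$ in $D_w$. They generalize the
face maps of \cite{HKT2}.

The main results are proved in \S\ref{sec:cauchy}. Let $X$ be a smooth
projective variety with a simple normal crossing divisor $H$. For \emph{every}
semi-algebraic $(p+1)$-chain $\ga$ in $X-H$ and every smooth $p$-form $\vp$ with
logarithmic poles along $H$, Theorem \ref{th:cauchy} asserts that
\begin{equation}\label{eq:introPf}
\Pf\int_{\delta\ga}\vp-\Pf\int_\ga d\vp
=\sum_E\Pf\int_{\beta_E\ga}\reg_E\vp .
\end{equation}
The sum is finite, and $\reg_E\vp$ is the restriction of $\vp$ to the circle
bundle with the radial pole removed. The symbol $\operatorname{Pf}$ denotes the
finite part. It always exists, and it is the ordinary integral when the latter
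converges absolutely. We also determine when this happens for an algebraic
form (Theorem \ref{th:conv}). For $\omega_n$ the answer is as follows. Let
$\omega_w$ be $2\pi i$ times the residue of $\omega_n$ along $D_w$. Then
$\omega_n$ is absolutely integrable on an $n$-dimensional semi-algebraic set
$S\subset T^n$ if and only if, for each $w$, the form $\omega_w$ vanishes on the
limit set of $S$ in the open orbit of $D_w$. From these two theorems we deduce
the equality
\begin{equation}\label{eq:introtorus}
\int_{\delta\ga}\omega_n=\sum_{w\ \mathrm{primitive}}\int_{\partial_w\ga}\omega_w
\end{equation}
under the sole assumption that the integrals in it converge absolutely, for
each choice of the equations of $D_w$ used to form the slices
(Theorem \ref{th:torus}). Only finitely many terms are non-zero.

In \S\ref{sec:optimal} we ask when the exceptional divisors can be ignored.
Admissibility requires a $(p+1)$-chain to meet a face of codimension $k\ge2$ in
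dimension at most $p+1-2k$, and its boundary to meet it in dimension at most
$p-2k$. We show that both bounds can be replaced by the single bound $p-k-1$,
and that $p-k$ is not sufficient for any $k$ with $2\le k\le p$. In the same
way, the bound $d-2k$ in the convergence theorem of \cite{HKT1} for a
$d$-dimensional set is replaced by the optimal bound $d-k-1$. This is the
allowability condition of Goresky and MacPherson \cite{GM} for the middle
perversity. The formulas of \cite{HKT2} and \cite{Ki} are recovered as special
cases, and are not used in the proofs.

We indicate the origin of the methods. Polar coordinates and blow-ups of faces
are already used in \cite{HKT1}, and the cut-off by a Thom form is taken from
\cite{HKT2}. Proposition \ref{prop:blowup} is a real analogue of the results of
Bloch \cite{Bl} and Tevelev \cite{Te} on making a subvariety meet the faces
properly by blowing up. Stokes formulas for forms with logarithmic
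singularities on smooth manifolds with corners are due to Brown \cite{Br}, to
Alekseev, Rossi, Torossian and Willwacher \cite{ARTW}, and to Dupont, Panzer
and Pym \cite{DPP}. The shape of \eqref{eq:introPf} and the operator $\reg$
come from this line of work, especially from \cite{DPP}. Belkale and Brosnan
\cite{BB} study the convergence of semi-algebraic integrals by resolving the
singularities of the domain. In this paper the chain remains singular, and only
faces of $H$ are blown up. This is what allows us to identify the boundary
terms with integrals of residues over faces.

\section{Semi-algebraic chains and blow-ups of faces}\label{sec:chains}

\subsection{Semi-algebraic chains}
Our reference for semi-algebraic geometry is \cite{BCR}. The word Nash means
smooth and semi-algebraic, and we put $\dim\emptyset=-\infty$. Differential
forms are complex valued and $C^\infty$ unless otherwise stated.

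\begin{definition}
Let $Y$ be a Nash manifold, possibly with corners. A \emph{$d$-chain} in $Y$ is a
finite $\QQ$-linear combination of oriented $d$-dimensional Nash submanifolds of
$Y$, which need not be closed or relatively compact. Two combinations are
identified if they define the same current.
\end{definition}

If $Y$ is open in a compact semi-algebraic set $Y'$, then a chain in $Y$ is the
same as a simplicial chain of $Y'$ modulo $Y'-Y$, up to semi-algebraic
subdivision. We write $|\xi|$ for the support of a chain $\xi$ and $\delta\xi$ for
its boundary in $Y$. An integral on $\xi$ \emph{converges absolutely} if it does
so on $|\xi|$. For a form $\psi$ with compact support in $Y$ the integrals
converge absolutely, and the Stokes formula
$\int_{\delta\xi}\psi=\int_\xi d\psi$ holds (\cite{HKT1}, Theorems 2.6 and 2.9).

Let $g:Y\to B$ be a continuous semi-algebraic map to an oriented Nash manifold.
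By Hardt's theorem (\cite{BCR}, Theorem 9.3.2), $g$ is locally trivial outside a
nowhere dense closed semi-algebraic subset of $B$, compatibly with any given
finite family of semi-algebraic subsets of $Y$. The points outside this subset
are called \emph{generic}. Over a generic point, taking the fiber of a set of
the family commutes with taking the closure. Near such a point a given chain is
the product of an open subset of $B$ and a chain in the fiber, which is called
its \emph{slice}. For $B=S^1$ all but finitely many points are generic.

We say that a form \emph{vanishes on} a semi-algebraic set $F$ if its pull-back to
every Nash submanifold contained in $F$ is zero. This can be checked on the
members of a finite semi-algebraic partition of $F$. If $g$ is a Nash map, then
$g^*\eta$ vanishes on $F$ if and only if $\eta$ vanishes on $g(F)$. Indeed, on a
Nash submanifold of $F$ the map $g$ has locally constant rank on a dense open
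set, and over a Nash submanifold of $g(F)$ it has a Nash section with values in
$F$ on a dense open set.

\subsection{Models and boundary divisors}\label{subsec:models}
Let $X$ be a smooth projective complex variety of dimension $n$, and let $H$ be a
simple normal crossing divisor with irreducible components $H_j$. For a set $I$
of indices we put
\[
H_I=\bigcap_{j\in I}H_j,\qquad H_I^\circ=H_I-\bigcup_{j\notin I}H_j,\qquad
X^\circ=X-H .
\]
Local coordinates on $X$ are always holomorphic and semi-algebraic, and such that
$H=\{z_1\cdots z_k=0\}$ for some $k$.

\begin{definition}
A \emph{model} is a morphism $f:X'\to X$ which is a finite composite of blow-ups,
each center being a connected component of the intersection of two components
of the total transform of $H$. A component $E$ of $f^{-1}(H)$ is called a
\emph{boundary divisor}. It is identified with its strict transforms under
further blow-ups of this kind.
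\end{definition}

The divisor $f^{-1}(H)$ has simple normal crossings, and its complement is
$X^\circ$. The open stratum $E^\circ$ and the manifold $X^\circ\cup E^\circ$ are not
changed by further blow-ups. Put $I(E)=\{j\mid f(E)\subset H_j\}$. Then
$f(E^\circ)\subset H^\circ_{I(E)}$. Either $E$ is the strict transform of some
$H_j$, or $\sharp I(E)\ge2$. In the second case $E$ is called \emph{exceptional}.

Consider $X=P^n$ and $X^\circ=T^n$. The models are smooth toric varieties, and
each blow-up adds to the fan one ray, generated by the sum of two generators of
a cone. Hence each boundary divisor is the toric divisor $D_w$ of a primitive
vector $w\in\ZZ^n$. Starting from any model, every primitive $w$ is reached by
further blow-ups. To see this, write $w=\sum a_lv_l$ in terms of the generators
of a cone containing $w$. If $a_1\ge a_2>0$, then inserting $v_1+v_2$ lowers the
sum of the coefficients, because
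$a_1v_1+a_2v_2=(a_1-a_2)v_1+a_2(v_1+v_2)$.

We write $O_w=D_w^\circ$. If $m,m_2,\dots,m_n$ is a basis of $\ZZ^n$ with
$\langle m,w\rangle=1$ and $\langle m_l,w\rangle=0$, then the monomials
$z^m,z^{m_2},\dots,z^{m_n}$ identify $T^n\cup O_w$ with $\CC\times T^{n-1}$ and
$O_w$ with $\{0\}\times T^{n-1}$. The form
\[
\omega_w=\frac1{(2\pi i)^{n-1}}\sum_{j=1}^n(-1)^{j-1}w_j\,
\frac{dz_1}{z_1}\we\cdots\we\widehat{\frac{dz_j}{z_j}}\we\cdots\we\frac{dz_n}{z_n}
\]
is equal to $\pm\omega_{n-1}$ in the coordinates $z^{m_2},\dots,z^{m_n}$, and
\begin{equation}\label{eq:omegaw}
\omega_n=\frac1{2\pi i}\,d\log z^m\we\omega_w .
\end{equation}

\subsection{The real oriented blow-up and proper chains}
By a \emph{cornered space} we mean a compact Nash manifold with corners $M$
together with finitely many Nash functions $r_j\ge0$ such that the boundary of
$M$ is the union of the sets $M_j=\{r_j=0\}$, and such that the $r_j$ which vanish
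at a given point are the corner coordinates of a chart at that point. We define
$M_I$, $M_I^\circ$ and $M^\circ$ as for $H$. Each $M_j$ is a cornered space with
the functions $r_l$, $l\ne j$.

The real oriented blow-up $\pi:M\to X$ along $H$ is obtained by replacing the
local coordinates $z_1,\dots,z_k$ with polar coordinates. Choose a Nash hermitian
metric on each line bundle $\mathcal O(H_j)$, for example a quotient of two
Fubini--Study metrics, and let $r_j$ be the norm of the canonical section. If $z$
is a local equation of $H_j$, then $r_j=h|z|$ with a positive Nash function $h$.
So $M$ is a cornered space with $M^\circ=X^\circ$, and $M_j^\circ$ is the normal
circle bundle of $H_j^\circ$. The same construction applies to any model, for
which we write $r_E$ and $M_E$.

\begin{definition}
Let $M$ be a cornered space. A semi-algebraic set $S\subset M^\circ$ is
\emph{$d$-proper} if its closure in $M$ satisfies
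\[
\dim(\ov S\cap M_I)\le d-\sharp I
\]
for all $I$, including $I=\emptyset$. A $d$-chain $\xi$ in $M^\circ$ is
\emph{proper} if $|\xi|$ is $d$-proper and $|\delta\xi|$ is $(d-1)$-proper. A
model is \emph{adapted} to a chain in $X^\circ$ if the chain is proper in the real
oriented blow-up of the model.
\end{definition}

The following proposition is proved in Appendix \ref{app:blowup}.

\begin{proposition}[Blow-up lemma]\label{prop:blowup}
For every chain $\xi$ in $X^\circ$ there is a model such that this model, and all
the models obtained from it by further blow-ups, are adapted to $\xi$.
\end{proposition}

\subsection{Logarithmic forms}
A \emph{logarithmic form on $X$} is a form on $X^\circ$ which is locally on $X$ a
sum $\sum_Jd\log z_J\we\alpha_J$, where $J\subset\{1,\dots,k\}$,
$d\log z_J=\bigwedge_{j\in J}dz_j/z_j$, and the $\alpha_J$ are smooth. Its
pull-back to a model is again logarithmic.

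A \emph{logarithmic form on a cornered space $M$} is an element of the algebra
generated by the smooth forms on $M$ and the forms $d\log r_l$. These are the
$b$-forms of Melrose \cite{Me}. Such a form is \emph{regular along $M_j$} if it
can be written without $d\log r_j$. Any logarithmic form can be written as
\begin{equation}\label{eq:decomp}
\vp=d\log r_j\we\vp'+\vp''
\end{equation}
with $\vp'$ and $\vp''$ regular along $M_j$. We define logarithmic forms on $M_j$
by
\[
R_j\vp=\vp'|_{M_j},\qquad \reg_j\vp=\vp''|_{M_j}.
\]
They are well defined. Indeed, if $\vp=0$, then $dr_j\we\vp''=0$ and
$dr_j\we\vp'=-r_j\vp''$, so that both restrictions are zero.

A logarithmic form $\vp$ on $X$ is logarithmic on the real oriented blow-up of any
model. Near a point of $E^\circ$ let $z=|z|e^{i\theta}$ be an equation of $E$, and
write $r_E=h|z|$ and $\vp=d\log z\we\alpha+\alpha'$ with $\alpha,\alpha'$ smooth.
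The Poincar\'e residue is $\Res_E\vp=\alpha|_E$. Since
$d\log z=d\log r_E-d\log h+i\,d\theta$, we have
\begin{equation}\label{eq:reg}
\begin{aligned}
R_E\vp&=\pi^*\Res_E\vp,\\
\reg_E\vp&=(i\,d\theta-d\log h)\we\pi^*\Res_E\vp+\pi^*(\alpha'|_E).
\end{aligned}
\end{equation}

\section{Face maps}\label{sec:face}

\subsection{The chains $\beta_E\xi$}
Let $\xi$ be a $d$-chain in the interior of a cornered space $M$.

\begin{definition}
We define the $(d-1)$-chain $\beta_j\xi$ in $M_j^\circ$ by requiring that the
boundary of $\xi$, regarded as a chain in $M^\circ\cup M_j^\circ$, is
$\delta\xi-\beta_j\xi$.
\end{definition}

For a punctured disc around the origin of $\CC$, this gives the circle at the
origin with its positive orientation. Taking the boundary once more, we obtain
\begin{equation}\label{eq:anti}
\delta\beta_j\xi=-\beta_j\delta\xi .
\end{equation}
We have $|\beta_j\xi|\subset\ov{|\xi|}\cap M_j$. Together with \eqref{eq:anti},
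this shows that $\beta_j\xi$ is proper in $M_j$ if $\xi$ is proper in $M$. For a
chain $\xi$ in $X^\circ$ and a boundary divisor $E$, the chain $\beta_E\xi$
depends only on $X^\circ\cup E^\circ$, and not on the model or the metrics.

\subsection{Face maps on the torus}
For $E=D_w$ we use the index $w$ in place of $E$. Put $\theta_m=\arg z^m$ for
$m\in\ZZ^n$. If $\langle m,w\rangle=1$, then $(\theta_m,\pi)$ identifies
$M_w^\circ$ with $S^1\times O_w$.

\begin{definition}\label{def:face}
Let $\ga$ be an $(n+1)$-chain in $T^n$, and let $\langle m,w\rangle=1$. For generic
$\theta\in S^1$, the \emph{face} $\partial_w^{m,\theta}\ga$ is the slice of
$\beta_w\ga$ at $\theta_m=\theta$, regarded as an $(n-1)$-chain in $O_w$. It is
oriented so that $\beta_w\ga$ is locally the product of an arc of $S^1$ and the
slice, in this order.
\end{definition}

One may think of this chain as the limit of $\ga\cap\{z^m=te^{i\theta}\}$ for
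$t\to0$. In general it depends on $m$ and $\theta$.

\subsection{Compatibility with the cap product}
Let $D$ be a closed semi-algebraic subset of $X$, and let $\ga$ be a $(p+1)$-chain
in $X^\circ$. Taking closures in $X$, we put
\begin{equation}\label{eq:AA}
A=\ov{|\ga|}-D,\qquad A'=\ov{|\delta\ga|}-D .
\end{equation}

\begin{proposition}\label{prop:compat}
Suppose that $\dim(A\cap H_j)\le p-1$ and $\dim(A'\cap H_j)\le p-2$.
\begin{enumerate}
\item There is a unique $(p-1)$-chain $\partial_j\ga=\sum c_\tau\tau$ in
$H_j^\circ-D$ such that $\beta_j\ga=\sum c_\tau\,S^1\times\tau$ over
$H_j^\circ-D$. Here $S^1\times\tau$ denotes the circle bundle over the open
simplex $\tau$.
\item If $\ga$ is the restriction of a simplicial chain which is
$\delta$-admissible outside $D$, then $\partial_j\ga$ is its cap product with a
Thom cocycle of $H_j$, that is, the face defined in \cite{HKT2} and \cite{Ki}.
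\end{enumerate}
\end{proposition}

\begin{proof}
(1) Triangulate $X$ compatibly with $A$, $A'$, $D$ and the faces, so that the open
simplexes are Nash submanifolds. An open $(p-1)$-simplex
$\tau\subset A\cap H_j^\circ$ is open in $A\cap H_j$ and disjoint from $A'$. By
\eqref{eq:anti}, the part of $\beta_j\ga$ over $\tau$ is a $p$-cycle in the
connected $p$-manifold $S^1\times\tau$, so it is a multiple of $S^1\times\tau$. The
circle bundle over the other simplexes of $A\cap H_j^\circ$ has dimension less
than $p$.

(2) This is proved in Appendix \ref{app:cap}.
\end{proof}

If $X=P^n$ and $H_j=D_w$, then in this situation
$\partial_w^{m,\theta}\ga=\partial_j\ga$ outside $D$, for all $m$ and all generic
$\theta$.

\section{The Cauchy formula for arbitrary chains}\label{sec:cauchy}

\subsection{Statement of the formula}
Fix a smooth function $\rho:[0,\infty)\to[0,1]$ which is $0$ on $[0,1/2]$ and $1$
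on $[1,\infty)$. On a cornered space we put
\[
\rho_{\e,j}=\rho(r_j/\e),\qquad \chi_\e=\prod_j\rho_{\e,j},\qquad
\chi_\e^j=\prod_{l\ne j}\rho_{\e,l}.
\]
The restriction of $\chi^j_\e$ to $M_j$ is the function $\chi_\e$ of the cornered
space $M_j$. The notation $O(\e^c)$ refers to $\e\to0$ and to some $c>0$, which may
change from line to line.

\begin{theorem}\label{th:Pf}
Let $\xi$ be a proper $d$-chain and $\vp$ a logarithmic $d$-form on a cornered
space. There is a unique polynomial $Q$ such that
\[
\int_\xi\chi_\e\vp=Q(\log\e)+O(\e^c).
\]
\end{theorem}

We call $Q(0)$ the \emph{finite part} and denote it by $\Pf\int_\xi\vp$. In general
it depends on $\rho$ and on the functions $r_j$. If $\int_\xi\vp$ converges
absolutely, then $Q$ is the constant $\int_\xi\vp$ by dominated convergence.

\begin{theorem}[Cauchy formula for arbitrary chains]\label{th:cauchy}
Let $\ga$ be any $(p+1)$-chain in $X^\circ$, and let $\vp$ be a logarithmic
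$p$-form on $X$. There exists a model adapted to $\ga$, and on every such model
\[
\Pf\int_{\delta\ga}\vp-\Pf\int_\ga d\vp=\sum_E\Pf\int_{\beta_E\ga}\reg_E\vp ,
\]
where $E$ runs over the boundary divisors of the model.
\end{theorem}

\begin{theorem}[Criterion for convergence]\label{th:conv}
Let $S\subset X^\circ$ be a semi-algebraic set of dimension at most $d$. Let $\vp$
be a logarithmic $d$-form on $X$ whose coefficients are semi-algebraic near the
closure of $S$, for example an algebraic logarithmic form. Then $\int_S|\vp|$ is
finite if and only if $\Res_E\vp$ vanishes on $\ov S\cap E^\circ$ for every boundary
divisor $E$. Here $\ov S$ is the closure in $X^\circ\cup E^\circ$.
\end{theorem}

\begin{theorem}[Cauchy formula on the torus]\label{th:torus}
Let $\ga$ be an $(n+1)$-chain in $T^n$. Suppose that the integrals
\[
\int_{\delta\ga}\omega_n\qquad\text{and}\qquad
\int_{\partial_w^{m,\theta}\ga}\omega_w
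\]
converge absolutely, the latter for all $w,m$ with $\langle m,w\rangle=1$ and
generic $\theta$. Then the latter integral is independent of $m$ and of generic
$\theta$. Denote it by $\int_{\partial_w\ga}\omega_w$. It is zero for all but
finitely many $w$, and
\[
\int_{\delta\ga}\omega_n=\sum_{w\ \mathrm{primitive}}\int_{\partial_w\ga}\omega_w .
\]
\end{theorem}

\begin{remark}
(1) No $w$ can be left out of the sum. The chain
\[
\{(t^{w_1}\zeta_1,\dots,t^{w_n}\zeta_n)\mid 0<t\le1,\ |\zeta_j|=1\}
\]
has the unit torus as its boundary, and its closure meets $O_v$ only for $v=w$.

(2) The convergence of the faces does not follow from that of $\delta\ga$. The
chain $\RR_{>0}\times\CC^*$ is a cycle in $T^2$, and its face along $\{z_2=0\}$ is
the half line. This is the reason for the finite parts in Theorem
\ref{th:cauchy}.
\end{remark}

\subsection{Outline of the proof}
The four theorems rest on two propositions about a cornered space $M$. Put
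\[
N_{j,\e}=\{r_j\le\e\}\cap\{r_l\ge\e/2\text{ for all }l\ne j\}.
\]

\begin{proposition}\label{prop:estimate}
Let $S\subset M^\circ$ be $d$-proper, and let $\eta$ be a logarithmic $d$-form which
is regular along $M_j$. Then $\int_{S\cap N_{j,\e}}|\eta|=O(\e^c)$.
\end{proposition}

\begin{proposition}\label{prop:approx}
Let $\xi$ be a proper $d$-chain, and let $\vp$ be a logarithmic $(d-1)$-form. Then
\[
\int_\xi\chi_\e^j\,d\rho_{\e,j}\we\vp
=\int_{\beta_j\xi}\chi_\e^j\,\reg_j\vp+O(\e^c).
\]
\end{proposition}

They are proved in \S\ref{subsec:estimate} and \S\ref{subsec:approx}. Theorems
\ref{th:Pf} and \ref{th:cauchy} follow by differentiating $\chi_\e$, first with
respect to $\e$ and then on $M$ (\S\ref{subsec:Pf}). The derivative with respect
to $\e$ is expressed by residues, and this gives Theorem \ref{th:conv}
(\S\ref{subsec:conv}). For Theorem \ref{th:torus} it remains to show that the
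term $d\log h$ in \eqref{eq:reg} contributes nothing, and that the integral on a
slice does not depend on $\theta$. This is done in \S\ref{subsec:torus}.

\subsection{Proof of Proposition \ref{prop:estimate}}\label{subsec:estimate}
If $d=0$, then $S$ is finite and the assertion is clear. Let $d\ge1$. Since $M_j$
is compact, we may assume that $S$ lies in a compact coordinate box
$[0,b]^k\times[-b,b]^N$, $b\le1$, with coordinates $r_1,\dots,r_k,y_1,\dots,y_N$,
on which the other $r_l$ are positive, and that $j=1$. Put $y_0=r_1$. On the box,
$\eta$ is a combination with bounded coefficients of the forms
\[
d\log r_J\we dy_K,\qquad J\subset\{2,\dots,k\},\quad K\subset\{0,\dots,N\},\quad
\sharp J+\sharp K=d .
\]
So we may assume that $\eta$ is one of them. For $a\in(0,1]^k$ we put
\[
S_a=S\cap\{a_l/2\le r_l\le a_l\text{ for }1\le l\le k\},
\]
and we consider the linear map
$F_a=\bigl((r_l/a_l)_{l\in J},(y_l)_{l\in K}\bigr)$. The sets $V_a=F_a(S_a)$ form a
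semi-algebraic family of subsets of $[-1,1]^d$. Almost all fibers of $F_a|_{S_a}$
are finite, because $\dim S_a\le d$, and the cardinality of a finite fiber is
bounded independently of $a$. Since $r_l/a_l\ge1/2$ on $S_a$, the change of
variables formula gives
\begin{equation}\label{eq:area}
\int_{S_a}|\eta|\le C\vol(V_a)
\end{equation}
with $C$ independent of $a$.

\begin{lemma}\label{lem:zero}
We have $\vol(V_a)\to0$ as $a_1\to0$, uniformly in $a_2,\dots,a_k$.
\end{lemma}

\begin{proof}
By compactness it is enough to consider a sequence of points $a$ which converges
to some $a^0\in[0,1]^k$ with $a^0_1=0$. Put $I=\{l\mid a^0_l=0\}$ and
$Z=\ov S\cap M_I$. Since $\ov S$ is compact, any neighborhood of $Z$ contains $S_a$
for all but finitely many terms of the sequence. In particular, we are done if
$Z$ is empty.

Let $G_a$ be the map obtained from $F_a$ by omitting the components $r_l/a_l$ with
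$l\in I\cap J$. It has $e=d-\sharp(I\cap J)$ components, and it converges uniformly
on the box to a linear map $G$. Since $1\in I$ and $1\notin J$, we have
\[
\dim Z\le d-\sharp I<e .
\]
Thus $G(Z)$ is a compact set of measure zero in $\RR^e$, and any neighborhood of it
eventually contains $G_a(S_a)$. The omitted components take values in $[1/2,1]$
on $S_a$. Therefore $\vol(V_a)\le\vol(G_a(S_a))\to0$.
\end{proof}

\begin{lemma}\label{lem:power}
There are $C,c>0$ such that $\vol(V_a)\le Ca_1^c$ for all $a$.
\end{lemma}

\begin{proof}
Let $s(a)$ be the supremum of the radii of the open balls contained in $V_a$, with
$s(a)=0$ if there is none. The function $t\mapsto\sup_{a_1\le t}s(a)$ is bounded and
semi-algebraic, and it tends to zero with $t$ by Lemma \ref{lem:zero}. By its
Puiseux expansion, $s(a)\le Ca_1^c$.

Every point of $V_a$ lies within distance $s(a)$ of the topological boundary of
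$V_a$. This boundary is contained in the zero set of a non-zero polynomial whose
degree is bounded independently of $a$. By the theorem of Wongkew \cite{Wo}, the
$s$-neighborhood of the part of such a zero set which lies in a fixed ball has
volume at most $C's$ for $0\le s\le1$, where $C'$ depends only on $d$, the degree
and the ball. Hence $\vol(V_a)\le C's(a)$.
\end{proof}

The set $S\cap N_{1,\e}$ is covered by the sets $S_a$ for which $a_1=2^{-\nu}\e$
with $\nu\ge0$, and $a_2,\dots,a_k$ are powers of $1/2$ in $[\e/2,1]$. For each
$\nu$ there are $O(|\log\e|^{k-1})$ such points $a$. By \eqref{eq:area} and Lemma
\ref{lem:power}, the integral is $O(\e^c|\log\e|^{k-1})$. Decreasing $c$, we obtain
the proposition. \qed

\subsection{Proof of Proposition \ref{prop:approx}}\label{subsec:approx}
Since $d\rho_{\e,j}\we d\log r_j=0$, we may replace $\vp$ with the form $\vp''$ of
\eqref{eq:decomp}. So let $\vp$ be regular along $M_j$. The form
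\[
\psi=(1-\rho_{\e,j})\,\chi_\e^j\,\vp
\]
is smooth on $M^\circ\cup M_j^\circ$, and its support lies in the compact set
$N_{j,\e}$. Its restriction to $M_j^\circ$ is $\chi_\e^j\reg_j\vp$. The Stokes formula
in $M^\circ\cup M_j^\circ$ reads
$\int_{\delta\xi}\psi-\int_{\beta_j\xi}\psi=\int_\xi d\psi$, that is,
\[
\int_\xi\chi_\e^j\,d\rho_{\e,j}\we\vp-\int_{\beta_j\xi}\chi_\e^j\reg_j\vp
=\int_\xi(1-\rho_{\e,j})\,d(\chi_\e^j\vp)-\int_{\delta\xi}\psi .
\]
The last integral is $O(\e^c)$ by Proposition \ref{prop:estimate} applied to
$|\delta\xi|$. Let $\kappa(t)=t\rho'(t)$. This is a bounded function, and
\begin{equation}\label{eq:kappa}
d\rho_{\e,l}=\kappa(r_l/\e)\,d\log r_l .
\end{equation}
Hence $(1-\rho_{\e,j})\,d(\chi_\e^j\vp)$ is a combination of the forms $d\vp$ and
$d\log r_l\we\vp$, $l\ne j$, with coefficients which are supported in $N_{j,\e}$ and
bounded independently of $\e$. These forms are regular along $M_j$. So the first
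integral on the right hand side is $O(\e^c)$ by Proposition \ref{prop:estimate}
applied to $|\xi|$. \qed

\subsection{Proofs of Theorems \ref{th:Pf} and \ref{th:cauchy}}\label{subsec:Pf}

\begin{proof}[Proof of Theorem \ref{th:Pf}]
Uniqueness is clear. We have
$-\e\,\partial\chi_\e/\partial\e=\sum_j\chi_\e^j\,\kappa(r_j/\e)$. By
\eqref{eq:decomp} and \eqref{eq:kappa},
\[
\chi_\e^j\,\kappa(r_j/\e)\,\vp
=\chi_\e^j\,d\rho_{\e,j}\we\vp'+\chi_\e^j\,\kappa(r_j/\e)\,\vp'' .
\]
We apply Proposition \ref{prop:approx} to the first term and Proposition
\ref{prop:estimate} to the second. Since $\reg_j\vp'=R_j\vp$, this gives
\begin{equation}\label{eq:derivative}
-\e\frac{d}{d\e}\int_\xi\chi_\e\vp
=\sum_j\int_{\beta_j\xi}\chi_\e^j\,R_j\vp+O(\e^c)
\end{equation}
for $d\ge1$. We now use induction on $d$. For $d=0$ the integral is constant for
small $\e$. For $d\ge1$ the chain $\beta_j\xi$ is proper in $M_j$, so the right hand
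side of \eqref{eq:derivative} is a polynomial in $\log\e$ up to $O(\e^c)$.
Integration with respect to $d\e/\e$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cauchy}]
An adapted model exists by Proposition \ref{prop:blowup}. On such a model the
chains $\ga$, $\delta\ga$ and $\beta_E\ga$ are proper. The form $\chi_\e\vp$ has
compact support in $X^\circ$. By the Stokes formula and Proposition
\ref{prop:approx},
\begin{align*}
\int_{\delta\ga}\chi_\e\vp-\int_\ga\chi_\e\,d\vp
&=\sum_E\int_\ga\chi_\e^E\,d\rho_{\e,E}\we\vp\\
&=\sum_E\int_{\beta_E\ga}\chi_\e^E\reg_E\vp+O(\e^c).
\end{align*}
Therefore the polynomials which Theorem \ref{th:Pf} attaches to the two sides are
equal, and so are their constant terms.
\end{proof}

\subsection{Proof of Theorem \ref{th:conv}}\label{subsec:conv}
We may assume that $d\ge1$. Suppose first that the residues vanish. Let $\eta$ be
the real or the imaginary part of $\vp$. It is semi-algebraic near $S$. So, up to a
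set of dimension less than $d$, the set $S$ is a finite disjoint union of
$d$-dimensional Nash cells, on each of which $\eta$ is either identically zero or
nowhere zero. Orient the cells so that $\eta\ge0$, and let $\xi$ be their sum. On a
model adapted to $\xi$ we have
\[
\int_S\chi_\e|\eta|=\int_\xi\chi_\e\eta\le\Bigl|\int_\xi\chi_\e\vp\Bigr| .
\]
The set $\pi(|\beta_E\xi|)$ is contained in $\ov S\cap E^\circ$, so $R_E\vp$ vanishes
on $|\beta_E\xi|$ by \eqref{eq:reg}. By \eqref{eq:derivative}, the integral
$\int_\xi\chi_\e\vp$ is bounded as $\e\to0$. Fatou's lemma shows that
$\int_S|\eta|$ is finite.

Conversely, suppose that $\Res_E\vp$ does not vanish on $\ov S\cap E^\circ$. Let $M$
be the real oriented blow-up of a model on which $E$ appears, and let $F$ be the
intersection of $M_E^\circ$ with the closure of $S$ in $M$. Then $\dim F\le d-1$.
Since $M$ is compact, $\pi(F)=\ov S\cap E^\circ$, so $R_E\vp$ does not vanish on $F$.
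Triangulate $M$ compatibly with $S$ and the faces, so that the open simplexes are
Nash submanifolds. There is an open $(d-1)$-simplex $\tau\subset F$ on which
$R_E\vp$ is not identically zero, and it is a face of an open $d$-simplex
$\sigma\subset S$. Choose a smooth function $g$ with compact support in
$M^\circ\cup M_E^\circ$ such that the support meets $\ov\sigma-\sigma$ only in
$\tau$, and such that $\int_\tau gR_E\vp\ne0$.

By Proposition \ref{prop:blowup}, applied to the model in place of $X$, we can
blow up further until $\sigma$ is proper. This changes nothing near the support of
$g$. By \eqref{eq:derivative} we obtain
\[
\lim_{\e\to0}\ \e\frac d{d\e}\int_\sigma\chi_\e\,g\vp=\pm\int_\tau gR_E\vp\ne0 .
\]
So $\int_\sigma\chi_\e\,g\vp$ is unbounded, and $\int_S|\vp|=\infty$. \qed

\subsection{Proof of Theorem \ref{th:torus}}\label{subsec:torus}
We first show that the convergence on the slices implies the convergence on
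$\beta_w\ga$.

\begin{lemma}\label{lem:fubini}
Let $S\subset S^1\times T^{n-1}\subset T^n$ be a semi-algebraic set of dimension at
most $n$, with fibers $S_\theta\subset T^{n-1}$. If $\int_{S_\theta}|\omega_{n-1}|$
is finite for generic $\theta$, then $\int_S|\omega_n|$ is finite.
\end{lemma}

\begin{proof}
We check the condition of Theorem \ref{th:conv} for each primitive $v\in\ZZ^n$. Put
$F=\ov S\cap O_v$. If $v_1\ne0$, then $z_1$ has a zero or a pole along $O_v$, and
$F$ is empty. Let $v=(0,v')$. Then
\[
T^n\cup O_v=\CC^*\times(T^{n-1}\cup O_{v'}),\qquad
\omega_v=-\omega_1\we\omega_{v'} .
\]
For generic $\theta$ we have $F_\theta=\ov{S_\theta}\cap O_{v'}$, and $\omega_{v'}$
vanishes on this set by Theorem \ref{th:conv} for $P^{n-1}$. If
$d\theta\we\omega_{v'}$ were non-zero at a point of a Nash submanifold of $F$, then
$\omega_{v'}$ would be non-zero on the fibers of this submanifold for all $\theta$
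in an interval. Hence $\omega_v$ vanishes on $F$.
\end{proof}

Take a model as in Proposition \ref{prop:blowup} for $\ga$. Fix a boundary divisor
$D_w$ of it, and write $\beta=\beta_w\ga$.

\begin{lemma}\label{lem:beta}
\begin{enumerate}
\item For every logarithmic $1$-form $\alpha$ on $M_w$, the integral
$\int_\beta\alpha\we\omega_w$ converges absolutely.
\item The form $\omega_w$ vanishes on $|\delta\beta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\alpha=d\theta_m$ with $\langle m,w\rangle=1$, this follows from the
hypothesis and Lemma \ref{lem:fubini}, applied to
$|\beta|\subset M_w^\circ\simeq S^1\times T^{n-1}$. These vectors $m$ generate
$\ZZ^n$, so the assertion holds for all $d\theta_m$. If $\langle m,w\rangle=0$, then
$d\log z^m\we\omega_w=0$, and so
\[
d\log|z^m|\we\omega_w=-i\,d\theta_m\we\omega_w .
\]
In a toric chart, every logarithmic $1$-form on $M_w$ is a combination with smooth
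coefficients of forms $d\theta_m$ and of forms $d\log|z^m|$ with
$\langle m,w\rangle=0$. Since $M_w$ is compact, (1) follows.

(2) By \eqref{eq:anti} the set $\pi(|\delta\beta|)$ lies in
$\ov{|\delta\ga|}\cap O_w$. The form $\omega_w$ vanishes there by Theorem
\ref{th:conv}, because $\int_{\delta\ga}\omega_n$ converges absolutely.
\end{proof}

By Lemma \ref{lem:beta} (1), $\mu=\sum_{v\ne w}|d\log r_v\we\omega_w|$ is a finite
measure on $|\beta|$. Here $v$ runs over the other rays of the fan of the model.
Let $\mu_\nu$ be the measure of the set
$\{2^{-\nu-1}\le\min_{v\ne w}r_v\le2^{-\nu}\}$. For $\e=2^{-\nu}$ this set contains
the support of $d\chi_\e^w$, so by \eqref{eq:kappa}
\begin{equation}\label{eq:shell}
\int_{|\beta|}|d\chi_\e^w\we\omega_w|\le C\mu_\nu,\qquad
\sum_\nu\mu_\nu<\infty .
\end{equation}

Fix $m$ with $\langle m,w\rangle=1$. For generic $\theta<\theta'$, let $\Gamma$ be the
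part of $\beta$ on which $\theta<\theta_m<\theta'$. Its boundary is the difference
of the two slices, plus a chain supported in $|\delta\beta|$. By the Stokes formula
and Lemma \ref{lem:beta} (2),
\[
\int_{\partial_w^{m,\theta'}\ga}\chi_\e^w\omega_w
-\int_{\partial_w^{m,\theta}\ga}\chi_\e^w\omega_w
=\int_\Gamma d\chi_\e^w\we\omega_w .
\]
The right hand side tends to zero for $\e=2^{-\nu}\to0$ by \eqref{eq:shell}. Thus
the integral of $\omega_w$ on the face does not depend on generic $\theta$, and by
Fubini's theorem
\begin{equation}\label{eq:average}
\int_{\partial_w^{m,\theta}\ga}\omega_w=\frac1{2\pi}\int_\beta d\theta_m\we\omega_w .
\end{equation}

Put $h=r_w/|z^m|$. By \eqref{eq:omegaw} and \eqref{eq:reg},
\begin{equation}\label{eq:regomega}
\reg_w\omega_n=\frac1{2\pi}(d\theta_m+i\,d\log h)\we\omega_w .
\end{equation}
The divisor of $z^m$ is $\sum_v\langle m,v\rangle D_v$. So $\log h$ is the sum of
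$-\sum_{v\ne w}\langle m,v\rangle\log r_v$ and a smooth function on the model. In
particular $d\log h$ is a logarithmic form on $M_w$, and both terms of
\eqref{eq:regomega} are absolutely integrable on $\beta$. Moreover
$|\log h|\le C\nu$ on the support of $\chi_\e^w$ for $\e=2^{-\nu}$, $\nu\ge1$. The
Stokes formula for $\chi^w_\e\log h\cdot\omega_w$, Lemma \ref{lem:beta} (2) and
\eqref{eq:shell} give
\[
\Bigl|\int_\beta\chi_\e^w\,d\log h\we\omega_w\Bigr|
=\Bigl|\int_\beta\log h\;d\chi_\e^w\we\omega_w\Bigr|\le C\nu\mu_\nu .
\]
Since $\sum\mu_\nu$ is finite, $\liminf\nu\mu_\nu=0$. Hence
$\int_\beta d\log h\we\omega_w=0$. With \eqref{eq:average} and \eqref{eq:regomega}
we conclude that
\[
\Pf\int_{\beta_w\ga}\reg_w\omega_n=\int_{\partial_w^{m,\theta}\ga}\omega_w .
\]
The left hand side does not involve $m$, and the right hand side does not involve
the model. Since $d\omega_n=0$, Theorem \ref{th:cauchy} now gives
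\[
\int_{\delta\ga}\omega_n=\sum_{D_w}\int_{\partial_w\ga}\omega_w ,
\]
where $D_w$ runs over the boundary divisors of the model. The same equality holds
after each further blow-up. Such a blow-up adds exactly one term to the sum, so
this term is zero. Every primitive $w$ is reached in this way by
\S\ref{subsec:models}. This completes the proof. \qed

\section{The optimal dimension conditions}\label{sec:optimal}

\subsection{Convergence}
Let $D$ be a closed semi-algebraic subset of $X$, possibly empty.

\begin{lemma}\label{lem:vanish}
Let $\vp$ be a logarithmic $d$-form on $X$, let $E$ be a boundary divisor, and put
$I=I(E)$. If $Z\subset H_I^\circ$ is a semi-algebraic set with $\dim Z<d-\sharp I$,
then $\Res_E\vp$ and $\reg_E\vp$ vanish on the inverse images of $Z$ in $E^\circ$ and
in $M_E^\circ$ respectively.
\end{lemma}

\begin{proof}
Near a point of $H_I^\circ$ we have $\vp=\sum_{J\subset I}d\log z_J\we\alpha_J$,
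where $\alpha_J$ is smooth of degree at least $d-\sharp I$. So each $\alpha_J$
vanishes on $Z$. The forms $\Res_E\vp$ and $\reg_E\vp$ are obtained from this
expression by applying $\Res_E$ and $\reg_E$ to $d\log z_J$ and pulling back
$\alpha_J$.
\end{proof}

\begin{theorem}\label{th:perversity}
Let $S\subset X^\circ$ be a semi-algebraic set of dimension at most $d$, whose
closure in $X$ satisfies
\[
\dim\bigl((\ov S-D)\cap H_I\bigr)\le d-\sharp I-1
\qquad\text{for all }I\ne\emptyset .
\]
Then $\int_S|\vp|$ is finite for every logarithmic $d$-form $\vp$ with compact
support in $X-D$.
\end{theorem}

\begin{proof}
Cover the support of $\vp$ by finitely many compact semi-algebraic sets
$B\subset X-D$, each contained in a chart. On $B$, the form $\vp$ is a combination
with bounded coefficients of the forms $d\log z_J\we dx_K$, where the $x_l$ are the
real coordinates of the chart. Multiplied by a cut-off function, each of these
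becomes a logarithmic form on $X$ which is semi-algebraic near $B$. It is absolutely
integrable on $S\cap B$ by Lemma \ref{lem:vanish} and Theorem \ref{th:conv}.
\end{proof}

\subsection{The formula without exceptional terms}

\begin{theorem}\label{th:sharp}
Let $\ga$ be a $(p+1)$-chain in $X^\circ$, and let $A$ and $A'$ be as in
\eqref{eq:AA}. Suppose that
\begin{enumerate}
\item[(a)] $\dim(A\cap H_j)\le p-1$ for all $j$,
\item[(b)] $\dim(A'\cap H_j)\le p-2$ for all $j$,
\item[(c)] $\dim(A\cap H_I)\le p-\sharp I-1$ whenever $\sharp I\ge2$.
\end{enumerate}
Then for every logarithmic $p$-form $\vp$ with compact support in $X-D$ we have
\[
\int_{\delta\ga}\vp-\int_\ga d\vp=2\pi i\sum_j\int_{\partial_j\ga}\Res_{H_j}\vp ,
\]
and all the integrals converge absolutely.
\end{theorem}

\begin{proof}
The convergence follows from Theorem \ref{th:perversity}, applied to $|\ga|$ and
$|\delta\ga|$ in $X$, and to $|\partial_j\ga|$ in $H_j$. In the last case a face
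$H_I\subset H_j$ has codimension $\sharp I-1$ in $H_j$, and (c) is exactly the
required inequality.

We apply Theorem \ref{th:cauchy}. If $E$ is exceptional, then $|\beta_E\ga|$ lies
over $\ov{|\ga|}\cap H^\circ_{I(E)}$. The form $\vp$ is zero near $D$, so $\reg_E\vp$
vanishes on $|\beta_E\ga|$ by (c) and Lemma \ref{lem:vanish}. If $E$ is the strict
transform of $H_j$, then $\beta_E\ga=\sum c_\tau\,S^1\times\tau$ outside $D$ by
Proposition \ref{prop:compat}. A $p$-form pulled back from $H_j$ vanishes on
$S^1\times\tau$. So by \eqref{eq:reg} the form $\reg_E\vp$ is equal to
$i\,d\theta\we\Res_{H_j}\vp$ there. Hence its integral on $\beta_E\ga$ converges
absolutely and equals $2\pi i\int_{\partial_j\ga}\Res_{H_j}\vp$.
\end{proof}

A $\delta$-admissible chain satisfies (a), (b) and (c), because $p+1-2k\le p-k-1$
for $k\ge2$. Outside $D$, no simplex of such a chain or of its boundary lies in
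$H$, and no simplex of its faces lies in a face of codimension two. So nothing is
lost by restricting to the open strata. By Proposition \ref{prop:compat} (2),
Theorem \ref{th:sharp} contains the Cauchy--Stokes formula of \cite{Ki}, \S3.

\subsection{The case of $P^n$}
The form $\omega_n$ is not zero near $\mathbf D^n$, so it needs a separate argument.
For this form the condition (a) can be dropped. We write $e_1,\dots,e_n$ for the
standard basis of $\ZZ^n$, so that $D_{e_j}=\{z_j=0\}$ and $D_{-e_j}=\{z_j=\infty\}$.

\begin{theorem}\label{th:cube}
Let $\ga$ be an $(n+1)$-chain in $T^n$, and define $A$ and $A'$ by \eqref{eq:AA} with
$D=\mathbf D^n$. Suppose that $\dim(A\cap F)\le n-k-1$ for each face $F$ of $P^n$ of
codimension $k\ge2$, and that $\int_{\delta\ga}\omega_n$ converges absolutely. Then
the integrals on the faces converge absolutely, and
\[
\int_{\delta\ga}\omega_n=\sum_{j=1}^n(-1)^{j-1}
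\Bigl(\int_{\partial_{e_j}\ga}\omega_{n-1}
-\int_{\partial_{-e_j}\ga}\omega_{n-1}\Bigr).
\]
The second hypothesis follows from the first if $\dim(A'\cap F)\le n-2$ for each
face $F$ of codimension one.
\end{theorem}

\begin{proof}
For a face $F$ let $\omega_F$ be the product of the forms $d\log z_l$, taken over the
coordinates which are not constant on $F$. It vanishes on
$F^\circ\cap\mathbf D^n$. If $F$ has codimension $k\ge2$, then $\omega_F$ has degree
$n-k>\dim(A\cap F)$, so it vanishes on the whole of $\ov{|\ga|}\cap F^\circ$.

If $w$ has $k$ non-zero entries, then $O_w$ maps to $F^\circ$ for a face $F$ of
codimension $k$, and $\omega_w$ is the product of a holomorphic form on $O_w$ and
the pull-back of $\omega_F$. Hence for $k\ge2$ the form $\omega_w$ vanishes on
$\ov{|\ga|}\cap O_w$, and in particular on $|\partial_w^{m,\theta}\ga|$.

For $w=\pm e_j$ we have $\omega_w=\pm(-1)^{j-1}\omega_{n-1}$. The set
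$S=|\partial_w^{m,\theta}\ga|$ lies in $\ov{|\ga|}\cap D_w$, and the proper faces of
$D_w=P^{n-1}$ have codimension at least two in $P^n$. The argument of the last
paragraph, applied to $P^{n-1}$, shows that $\omega_v$ vanishes on $\ov S\cap O_v$
for all primitive $v\in\ZZ^{n-1}$. So $\int_S|\omega_{n-1}|$ is finite by Theorem
\ref{th:conv}. The formula now follows from Theorem \ref{th:torus}.

Under the condition on $A'$, the form $\omega_F$ vanishes on
$\ov{|\delta\ga|}\cap F^\circ$ for the faces of codimension one as well. Then
$\int_{\delta\ga}\omega_n$ converges absolutely by Theorem \ref{th:conv}.
\end{proof}

For a $\delta$-admissible chain this is the formula \eqref{eq:HKT}, by Proposition
\ref{prop:compat} (2) and the vanishing of $\omega_{n-1}$ on $\mathbf D^{n-1}$.

\subsection{Sharpness}
We show that none of the bounds in Theorem \ref{th:sharp} can be raised by one,
for $p\ge1$ and, in the case of (c), for $2\le\sharp I\le p$. (For $\sharp I>p$ the
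raised bound would still mean that the intersection is empty.) Each of the first
three examples violates one bound by one and satisfies all the others.

(1) For $2\le k\le p$, consider in $P^p$ the chain
\[
\ga=\{0<|z_1|=\dots=|z_k|\le1/2\}\times[2,3]^{p-k}.
\]
Its closure meets $H$ in the set $\{0\}^k\times[2,3]^{p-k}$ of dimension $p-k$, so
only (c) for $I=\{1,\dots,k\}$ fails. All the faces $\partial_j\ga$ are zero, since
$p-k<p-1$. On the other hand
\[
\int_{\delta\ga}\omega_p=\pm\Bigl(\frac{\log(3/2)}{2\pi i}\Bigr)^{p-k}\ne0 .
\]
This is the term of Theorem \ref{th:torus} for $w=e_1+\dots+e_k$. The closure of
$\ga$ does not meet $\mathbf D^p$, so the bound $n-k-1$ in Theorem \ref{th:cube} is
also optimal.

(2) The chain $\{0<|z_1|\le1/2,\ 0\le\arg z_1\le\pi/2\}\times[2,3]^{p-1}$ in $P^p$
violates only (b), and $\omega_p$ is not absolutely integrable on its boundary.

(3) Let $Z=\{|z_2|=\dots=|z_{p+1}|=2\}\subset P^p$. The chain
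$([-1/2,1/2]-\{0\})\times Z$ in $P^{p+1}$ violates only (a). Let $\alpha$ be a smooth
$(p-1)$-form on $P^p$ such that $d\alpha$ does not vanish on $Z$, and let
$\vp=d\log z_1\we\alpha$. Then $d\vp$ is not absolutely integrable on the chain.

(4) For $1\le k\le d$, consider in $P^d$ the $d$-dimensional set
\[
S=\{0<z_1=|z_2|=\dots=|z_k|\le1/2\}\times[2,3]^{d-k}.
\]
Its closure meets $H$ in $\{0\}^k\times[2,3]^{d-k}$, and $\int_S|\omega_d|=\infty$.
So the bound in Theorem \ref{th:perversity} is optimal in each codimension $k\le d$.

\appendix

\section{Proof of the blow-up lemma}\label{app:blowup}

We use the following two known results.

\begin{theorem}[\cite{Go}]\label{th:goward}
Let $D_1$ and $D_2$ be effective divisors supported on $H$. There is a model on
which the ideal $\mathcal O(-D_1)+\mathcal O(-D_2)$ generates a locally principal
ideal.
\end{theorem}

\begin{theorem}[\cite{St}, Chapter 1]\label{th:groebner}
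A homogeneous ideal $\mathfrak a$ of a polynomial ring over a field contains a finite
set $G$ of homogeneous polynomials with the following property. For every real
weight vector $w$, the initial forms $\ini_wg$, $g\in G$, generate the initial ideal
$\ini_w\mathfrak a$. This ideal has the same Hilbert function as $\mathfrak a$.
\end{theorem}

Here $\ini_wg$ is the sum of the terms of $g$ of the smallest weight.

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Cover $X$ by finitely many compact semi-algebraic sets $B$, each contained in a
coordinate polydisc $V$. Let $S$ be one of the sets $|\xi|\cap B$ and
$|\delta\xi|\cap B$, and let $d$ be the degree of $\xi$ or $\delta\xi$ respectively.
We have to make each of these finitely many sets $d$-proper.

Number the components so that $H_j\cap V=\{z_j=0\}$ for $j\le k$, and the others do
not meet $V$. Put $t_j=|z_j|$ for $j\le k$. Let $y\in\RR^{2n}$ consist of the real
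and imaginary parts of $z_j/|z_j|$ for $j\le k$ and of $z_j$ for $j>k$. By $(t,y)$
we regard $S$ as a subset of $\RR_{>0}^k\times\RR^{2n}$. Its Zariski closure has
dimension at most $d$. We apply Theorem \ref{th:groebner} to the homogeneous ideal
of the projective closure, giving the weight zero to $y$ and to the homogenizing
variable. After dehomogenizing we obtain a finite set $G$ of polynomials
\[
g=\sum_\alpha g_\alpha(y)\,t^\alpha
\]
which vanish on $S$, such that for every $w\in\RR^k$ the set $Z_w$ of common real
zeros of the $\ini_wg$ has dimension at most $d$.

To each exponent $\alpha$ occurring in $G$ we associate the divisor
$\sum_j\alpha_jH_j$. Apply Theorem \ref{th:goward} successively to the pull-backs of
all pairs of these divisors, for all the sets $S$. A principal ideal of a local
ring is generated by one member of any generating set. So we obtain a model such
that, at each point over $V$, the monomials $z^\alpha$ are totally ordered by
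divisibility. This property persists under further blow-ups. We show that $S$ is
$d$-proper on every model which has it.

The part of the model over $V$ is covered by finitely many charts with coordinates
$z'$ such that
\[
z_j=\prod_{l\le k}(z'_l)^{a_{jl}}\quad(j\le k),\qquad z_j=z_j'\quad(j>k),
\]
where the matrix $(a_{jl})$ has non-negative entries and lies in $GL_k(\ZZ)$. Put
$t'_l=|z'_l|$. The matrix induces automorphisms of $\RR_{>0}^k$ and of $(S^1)^k$. So
$(t',y)$ embeds the real oriented blow-up of the chart into
$\RR_{\ge0}^k\times\RR^{2n}$. Let $I$ be a non-empty subset of $\{1,\dots,k\}$, and
let $F$ be the set of points of the closure of $S$ in this chart at which $t'_l=0$
exactly for $l\in I$. We must show that $\dim F\le d-\sharp I$, and we may assume
that $F$ is not empty.

Put $w_j=\sum_{l\in I}a_{jl}$. We have $t^\alpha=(t')^{\alpha'}$ with
$\alpha'_l=\sum_j\alpha_ja_{jl}$, and $\langle\alpha,w\rangle=\sum_{l\in I}\alpha'_l$.
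By the divisibility at the image of a point of $F$, the vectors
$(\alpha'_l)_{l\in I}$ are totally ordered componentwise. So the terms of $g\in G$ of
the smallest weight are exactly those for which this vector takes its smallest
value $(b_l)_{l\in I}$. In the coordinates $(t',y)$ this means that
\[
g=\tilde g\cdot\prod_{l\in I}(t'_l)^{b_l},\qquad
\ini_wg=\tilde g|_{\{t'_l=0,\ l\in I\}}\cdot\prod_{l\in I}(t'_l)^{b_l}
\]
for a polynomial $\tilde g$. This polynomial vanishes on $S$, and hence on $F$.
Therefore, if we replace the coordinates $t'_l$, $l\in I$, of a point of $F$ with
arbitrary positive numbers and pass from $t'$ to $t$, we obtain a point of $Z_w$.
This defines an injective semi-algebraic map $\RR_{>0}^I\times F\to Z_w$. It follows
that $\sharp I+\dim F\le d$.
\end{proof}

\section{Comparison with the cap product}\label{app:cap}

\begin{proof}[Proof of Proposition \ref{prop:compat} (2)]
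Let $\ga=\sum a_\sigma\sigma$ be a $\delta$-admissible simplicial $(p+1)$-chain, for
a triangulation in which $D$ and the faces are subcomplexes and $H_j$ is a full
subcomplex. The cap product is compatible with subdivision (\cite{HKT2}, \S B.3).
So we may assume that the star of each simplex of $H_j$ lies in a chart, in which
$H_j$ has an equation $z$. The vertices are ordered so that those on $H_j$ come
last. Both chains to be compared are combinations of the $(p-1)$-simplexes
$\tau=[v_2,\dots,v_{p+1}]$ of $|\ga|\cap H_j$ which are not contained in $D$. By
admissibility, the interior $\tau^\circ$ of such a simplex lies in $H_j^\circ$. We
show that both coefficients of $\tau$ are equal to the same winding number.

In the sums below, $\sigma$ runs over the simplexes of $\ga$ which contain $\tau$.
Since $\ga$ is admissible and $H_j$ is full, each of them has the form
$[v_0,v_1,v_2,\dots,v_{p+1}]$ with $v_0,v_1\notin H_j$. Since $\delta\ga$ is
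admissible, none of its simplexes contains $\tau$. This says that
\[
\lambda=\sum_\sigma a_\sigma[v_0,v_1]
\]
is a $1$-cycle in $X-H_j$. The coefficient of $\tau$ in the cap product is the value
of the Thom cocycle on the chain $\sum a_\sigma[v_0,v_1,v_2]$, whose boundary is
$\lambda$. On the chart, the Thom class is the coboundary of the class of
$(2\pi)^{-1}d\arg z$. So this coefficient is $(2\pi)^{-1}\int_\lambda d\arg z$.

Now lift $\ga$ to the real oriented blow-up of $X$ along $H_j$ alone. Near
$S^1\times\tau^\circ$ the boundary of the lift is $-c_\tau\,S^1\times\tau^\circ$. We
slice the lift by the linear projection of the open star of $\tau$ onto
$\tau^\circ$. At a generic point $t$ the slice is the lift of
$C_t=\sum a_\sigma[v_0,v_1,t]$, and $\ga$ is locally the oriented product of $C_t$
and $\tau$. Hence the lift of $C_t$ is a compact $2$-chain with boundary
$\lambda-c_\tau\,S^1\times\{t\}$. The form $d\arg z$ is smooth and closed on the
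blow-up of the chart. By the Stokes formula,
$c_\tau=(2\pi)^{-1}\int_\lambda d\arg z$.
\end{proof}

\end{document}
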